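\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\avg}{avg}

\title[Failure of Calder\'on-Zygmund estimates for every $r<p$]{Failure of $L^r$-Calder\'on-Zygmund estimates for subelliptic and higher order $p$-Laplace equations for every $r<p$}
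\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\neq 2$. On the model filiform group and on the free Carnot groups of step $s$ we show that the equation
\[
\div(|Xu|^{p-2}Xu)=\div f
\]
admits no estimate $\int|Xu|^r\le\Lambda\int|f|^{\frac r{p-1}}$ whenever
\[
\max\{p-1,1\}<r\le p-\frac{C_p}{\log s}.
\]
In the same range there are nonzero, compactly supported, very weak $p$-harmonic functions in $W^{1,r}$. For every $r<p$ the same happens in the Euclidean plane for the energy $\int|\bar\partial^m u|^p$ with $m$ large. So in these two families the conjectures of Iwaniec and of Iwaniec--Sbordone fail at every exponent below $p$. The proofs replace laminates by concentrating oscillations.
\end{abstract}
\maketitle

\section{Introduction}
The range of exponents in linear Calder\'on-Zygmund theory is insensitive to the geometry. Let $\G$ be a Carnot group, for instance $\R^n$, with an orthonormal frame $X_1,\dots,X_k$ of left-invariant horizontal vector fields. Write $Xu=(X_1u,\dots,X_ku)$ and $\div f=\sum_jX_jf_j$. If $u\in C_c^\infty(\G)$ and $\div Xu=\div f$, then $\|Xu\|_{L^r}\lesssim\|f\|_{L^r}$ for all $r\in(1,\infty)$, see \cite{F75}. For $p\in(1,\infty)$ and the $p$-Laplace equation
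\begin{equation}\label{eq:pde}
\div(|Xu|^{p-2}Xu)=\div f\quad\text{in }\G,
\end{equation}
the corresponding estimate is
\begin{equation}\label{eq:cz}
\int_\G|Xu|^r\le\Lambda\int_\G|f|^{\frac r{p-1}}.
\end{equation}
Testing with $u$ gives \eqref{eq:cz} for $r=p$.

In $\R^n$, Iwaniec \cite{I83} established \eqref{eq:cz} above the energy exponent and conjectured it for all $r>\max\{p-1,1\}$. Iwaniec and Sbordone \cite{IS94} conjectured that, in this range, very weak $p$-harmonic functions in $W^{1,r}$ have locally finite $p$-energy. Both statements are true for $r>p-\eps$, by the work of Iwaniec--Sbordone \cite{IS94} and Lewis \cite{L93}. This gain below $p$ has little to do with $\R^n$. The argument of \cite{IS94} uses only that the projection onto gradients is bounded on Lebesgue spaces, and the method of \cite{L93} was carried over to H\"ormander vector fields in \cite{Z05}.

Colombo and Tione \cite{CT22} refuted the second conjecture, and Schikorra \cite{S24} refuted the first. Their examples cover the exponents
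\[
\max\{p-1,1\}<r<\bar q_1:=\sup_{b>0}\Big(\frac{p-1}{b^{p-1}+1}+\frac b{b+1}\Big).
\]
See \cite{KMSX24} for a general framework, and \cite{SS26,SV26} for other growth conditions. The number $\bar q_1$ is smaller than $p$ and tends to $1$ as $p\to2$. These examples therefore leave room for a corrected form of the conjectures which, like the linear theorem, does not see the geometry.

\begin{question}\label{qu}
Is there an exponent $r<p$, depending only on $p$, for which \eqref{eq:cz} holds on every Carnot group, with a constant $\Lambda$ that may depend on the group?
\end{question}

We show that there is none, unless $p=2$. The \emph{model filiform group} $\mathbb F_s$ of step $s\ge2$ is $\R^{s+1}$, with coordinates $(x_1,z_0,\dots,z_{s-1})$ and the two vector fields
\begin{equation}\label{eq:filiform}
X_1=\partial_{x_1},\qquad X_2=\sum_{i=0}^{s-1}x_1^i\,\partial_{z_i}.
\end{equation}
Thus $\mathbb F_2$ is the Heisenberg group and $\mathbb F_3$ is the Engel group. We say that $\G$ has $\mathbb F_s$ as a quotient if there is a surjective homomorphism $\G\to\mathbb F_s$ commuting with dilations. Besides $\mathbb F_s$ itself, this holds for every free Carnot group of rank at least $2$ and step at least $s$.

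\begin{theorem}\label{th:main}
Let $p\in(1,\infty)$, $p\ne2$. There is a constant $C_p$ with the following property. Assume that $\G$ has $\mathbb F_s$ as a quotient and that
\begin{equation}\label{eq:range}
\max\{p-1,1\}<r\le p-\frac{C_p}{\log s}.
\end{equation}
Let $\Omega\subset\G$ be nonempty, open and bounded. Then for every $\Lambda>0$ there are $u\in C_c^\infty(\Omega)$ and $f\in C_c(\Omega,\R^k)$ which solve \eqref{eq:pde} and satisfy
\[
\int_\G|Xu|^r>\Lambda\int_\G|f|^{\frac r{p-1}}.
\]
\end{theorem}

Regularity and uniqueness of very weak solutions break down in the same range. Here $W^{1,r}_0$ denotes the horizontal Sobolev space, and functions on $\Omega$ are extended by zero.

\begin{theorem}\label{th:veryweak}
Let $p,\G,r,\Omega$ be as in Theorem~\ref{th:main}. For all $f\in L^{\frac r{p-1}}(\Omega,\R^k)$, $u_0\in C_c^\infty(\Omega)$ and $\eps>0$ there is a distributional solution $u\in W_0^{1,r}(\Omega)\cap C(\G)$ of \eqref{eq:pde} with $|u-u_0|\le\eps$. For $f=0$, every nonzero such solution has $Xu\notin L^p$.
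\end{theorem}

By scaling, Theorem~\ref{th:main} passes to the Riemannian $p$-Laplacian, on manifolds where the linear estimate holds for all exponents \cite{A92}.

\begin{corollary}\label{co:riem}
Let $p,\G,r$ be as in Theorem~\ref{th:main}. Give $\G$ a left-invariant Riemannian metric for which the horizontal layer is orthogonal to the other layers. Then there is no $\Lambda$ such that $\int|\nabla u|^r\le\Lambda\int|f|^{\frac r{p-1}}$ for all $u\in C_c^\infty$ and $f\in C_c$ with $\div(|\nabla u|^{p-2}\nabla u)=\div f$.
\end{corollary}

The phenomenon also occurs with constant coefficients. On $\R^2=\C$ let $\bar\partial=\frac12(\partial_1+i\partial_2)$ and $\partial=\frac12(\partial_1-i\partial_2)$. For real $u$, the energy $\int|\bar\partial^mu|^p$ leads to the equation
\begin{equation}\label{eq:pdem}
\Re\partial^m\big(|\bar\partial^mu|^{p-2}\bar\partial^mu\big)=\Re\partial^mf\quad\text{in }\R^2.
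\end{equation}
For $m=1$ this is the $p$-Laplace equation, and for $m=2$ it is the $p$-Stokes system written for the stream function. For $p=2$ it is the polyharmonic equation.

\begin{theorem}\label{th:plane}
Let $p\neq2$ and $\max\{p-1,1\}<r<p$. For all sufficiently large $m$, the conclusions of Theorems~\ref{th:main} and~\ref{th:veryweak} hold for \eqref{eq:pdem}, with $\bar\partial^m$ in place of $X$ and $W^{m,r}_0$ in place of $W_0^{1,r}$.
\end{theorem}

The laminates of \cite{CT22,S24} cannot give these results. In a laminate the pair (gradient, flux) oscillates in directions $(v,\tau)$ with $v\cdot\tau=0$, as the div-curl lemma demands. For $\mathbb F_s$ and for \eqref{eq:pdem} the pair takes values in $\R^2\times\R^2$. Every such laminate is thus also available for the planar $p$-Laplacian, where \cite{IS94} keeps it a fixed distance away from $r=p$. We instead realize \emph{every} direction $(v,\tau)$. The product $v\cdot\tau$ is cancelled on a set of relative measure $T^{-p}$, on which the gradient has size $T$ and the flux has size $T^{p-1}$. At the exponent $r$ this costs only $T^{r-p}$.

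Our results concern large $s$ and $m$. They give no new information on the threshold for the $p$-Laplacian in $\R^n$ or in the Heisenberg group, and we do not know whether the rate $1/\log s$ in \eqref{eq:range} is optimal.

Several ideas have predecessors. The use of concentration to make errors small below a pair of dual exponents comes from Modena--Sz\'ekelyhidi \cite{MS18}, see also \cite{BMS21} for power-law fluids. Deducing the failure of an estimate from a truncated construction follows \cite{S24}, and the reduction to constant states is in the spirit of \cite{KMSX24}. The random spectrum in Section~\ref{s:plane} has the size familiar from Bourgain's $\Lambda(p)$-sets \cite{B89}.

\subsection*{Outline} Section~\ref{s:reduction} reduces all three theorems to one property of constant states. In Section~\ref{s:wave} we construct waves with arbitrary direction on Carnot groups. Section~\ref{s:proof} contains the proofs of Theorems~\ref{th:main} and~\ref{th:veryweak} and of Corollary~\ref{co:riem}. Theorem~\ref{th:plane} is proved in Section~\ref{s:plane}.

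\section{Reduction to constant states}\label{s:reduction}
Throughout the paper,
\[
\max\{p-1,1\}<r<p,\qquad q=\frac r{p-1},\qquad A(E)=|E|^{p-2}E.
\]
In this section $\D$ is either $X$ on $\G$, or $\bar\partial^m$ on $\R^2$ with $k=2$. On $\G$ we use exponential coordinates, in which Haar measure is Lebesgue measure. The horizontal coordinates $x=(x_1,\dots,x_k)$ satisfy $X_ix_j=\delta_{ij}$.

A field $\sigma$ is \emph{solenoidal} if $\int\sigma\cdot\D\varphi=0$ for all test functions $\varphi$ on the whole space. A \emph{perturbation in $U$ of height $\eps$} is a pair $Y=(\D\varphi,\sigma)$, where $\varphi\in C_c^\infty(U)$, $|\varphi|\le\eps$, and $\sigma\in C_c^\infty(U,\R^k)$ is solenoidal.

For a state $Z=(E,\sigma)\in\R^k\times\R^k$ we define its size and its defect by
\[
N(Z)=|E|^r+|\sigma|^q,\qquad e(Z)=|E-A^{-1}(\sigma)|\,N(Z)^{1-\frac1r}.
\]
Then $e\le2N$, and $e(Z)=0$ exactly when $\sigma=A(E)$. Both $N$ and $e$ are multiplied by $t^r$ under the scaling $(E,\sigma)\mapsto(tE,t^{p-1}\sigma)$.

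\begin{lemma}\label{la:cont}
For each $\delta>0$ there is $C_\delta$, depending only on $\delta$ and $p$, such that
\[
|e(Z+Y)-e(Z)|\le\delta N(Z)+C_\delta N(Y)\quad\text{for all states }Z,Y.
\]
In particular, $Z\mapsto\int e(Z)$ is uniformly continuous on bounded subsets of $L^r\times L^q$.
\end{lemma}
\begin{proof}
By scaling we may assume $N(Z)+N(Y)=1$. On bounded sets, $e$ has a modulus of continuity independent of $k$ and of $r\in[\max\{p-1,1\},p]$. So there is $c_\delta>0$ such that the left-hand side is at most $\delta=\delta N(Z)+\delta N(Y)$ if $N(Y)\le c_\delta$. Otherwise it is at most $C\le Cc_\delta^{-1}N(Y)$.
\end{proof}

\begin{definition}\label{def:flex}
Set $\kappa=3^{-p}/8$. We call $\D$ \emph{$r$-flexible} if there is $C_0$ with the following property. For every state $Z$ with $N(Z)=1$, every bounded open set $U$ and every $\eps>0$, there is a perturbation $Y$ in $U$ of height $\eps$ such that
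\[
\int_Ue(Z+Y)\le\kappa|U|,\qquad\int_UN(Y)\le C_0|U|.
\]
\end{definition}
By scaling, the same then holds for every $Z$, with both right-hand sides multiplied by $N(Z)$.

\begin{proposition}\label{pr:reduction}
If $\D$ is $r$-flexible, then the conclusions of Theorems~\ref{th:main} and~\ref{th:veryweak} hold for $\D$.
\end{proposition}

Flexibility does not by itself improve a state whose defect is already small. We handle such states by first moving the defect to a small set.

\begin{lemma}\label{la:const}
Let $\D$ be $r$-flexible. There is $C_1$ such that for every state $Z$, every bounded open set $U$ and every $\eps>0$, there is a perturbation $Y$ in $U$ of height $\eps$ with
\[
\int_Ue(Z+Y)\le\tfrac14e(Z)|U|,\qquad\int_UN(Y)\le C_1e(Z)|U|.
\]
\end{lemma}
\begin{proof}
We may assume $e(Z)>0$. Write $Z=(E,\sigma)$ and
\[
F=A^{-1}(\sigma),\qquad\mu=\frac{|E-F|}{2N(Z)^{1/r}}\in(0,1),\qquad v=\frac{E-F}\mu,\qquad Z'=(F+v,\sigma).
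\]
Then $|v|=2N(Z)^{1/r}$ and $\mu N(Z)=e(Z)/2$. Hence
\begin{equation}\label{eq:mu}
\mu|v|^r\le2^pe(Z),\qquad\mu N(Z')\le3^pe(Z).
\end{equation}
Take the $1$-periodic function which equals $1-\mu$ on $(0,\mu)$ and $-\mu$ on $(\mu,1)$, and let $\psi$ be its mollification at a small scale $\delta$. Then $\psi$ has mean zero and $\int_0^1|\psi|^r\le2\mu$. Let $\Psi_j$ be a periodic $j$-th primitive of $\psi$. For $\ell>0$ set
\[
\begin{aligned}
L&=v\cdot x,&\varphi_\ell&=\ell\,\Psi_1(L/\ell)&&\text{if }\D=X,\\
L&=2\Re(\bar\zeta x),&\varphi_\ell&=\ell^m\Psi_m(L/\ell)&&\text{if }\D=\bar\partial^m,\text{ where }\zeta^m=v.
\end{aligned}
\]
In both cases $\D\varphi_\ell=\psi(L/\ell)v$. Choose $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ on an open set $U_0$ with $|U\setminus U_0|\le\delta|U|$. Put
\[
Y_1=(\D(\chi\varphi_\ell),0)=(\chi\psi(L/\ell)v+O(\ell),0).
\]
On the open set $U'=U_0\cap\{L/\ell\in(\delta,\mu-\delta)+\Z\}$ we have $Z+Y_1=Z'$. On $U_0\cap\{L/\ell\in(\mu+\delta,1-\delta)+\Z\}$ we have $Z+Y_1=(F,\sigma)$, which has no defect. For small $\ell$, the rest of $U$ has measure at most $6\delta|U|$, and $Z+Y_1$ is bounded there independently of $\delta$. Choosing first $\delta$ and then $\ell$ small, we obtain $|\chi\varphi_\ell|\le\eps/2$ and
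\[
|U'|\le\mu|U|,\qquad\int_{U\setminus U'}e(Z+Y_1)\le\tfrac18e(Z)|U|,\qquad\int_UN(Y_1)\le3\mu|v|^r|U|.
\]
Now apply flexibility to $Z'$ in $U'$, with height $\eps/2$, to get $Y_2$. By \eqref{eq:mu} and the choice of $\kappa$, the sum $Y=Y_1+Y_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:reduction}]
We claim that for each $Z\in L^r(\Omega)\times L^q(\Omega)$ there is a perturbation $Y$ in $\Omega$ of arbitrarily small height with
\begin{equation}\label{eq:step}
\int_\Omega e(Z+Y)\le\frac12\int_\Omega e(Z),\qquad\int_\Omega N(Y)\le2C_1\int_\Omega e(Z).
\end{equation}
We may assume $\int e(Z)>0$. Approximate $Z$ in $L^r\times L^q$ by fields $Z^i$ which are constant on finitely many disjoint open cubes in $\Omega$ and vanish elsewhere. Applying Lemma~\ref{la:const} in each cube, we get $Y^i$ with $\int e(Z^i+Y^i)\le\frac14\int e(Z^i)$ and $\int N(Y^i)\le C_1\int e(Z^i)$. The $Y^i$ are bounded in $L^r\times L^q$. By Lemma~\ref{la:cont}, $Y=Y^i$ satisfies \eqref{eq:step} for large $i$.

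Start from $Z_0=(\D u_0,f)$ and apply \eqref{eq:step} repeatedly, with heights $\eps/2,\eps/4,\dots$. This gives $Z_j=(\D u_j,f+\sigma_j)$, where $u_j$ and $\sigma_j$ are smooth and compactly supported in $\Omega$, the fields $\sigma_j$ are solenoidal, and
\[
\int_\Omega e(Z_j)+\int_\Omega N(Z_{j+1}-Z_j)\lesssim2^{-j}.
\]
Hence $u_j\to u$ uniformly with $|u-u_0|\le\eps$, $\D u_j\to\D u$ in $L^r$, and $\sigma_j\to\sigma$ in $L^q$. For $\D=\bar\partial^m$, linear Calder\'on-Zygmund theory gives convergence in $W^{m,r}$. The limit has no defect, so $A(\D u)=f+\sigma$ with $\sigma$ solenoidal. This is the equation.

Let now $f=0$ and $u\not\equiv0$; the latter holds if $\eps<\|u_0\|_\infty$. Since $u$ has compact support, $\D u\not\equiv0$. If $\D u$ were in $L^p$, we could test the equation with mollifications of $u$ and get $\int|\D u|^p=0$. So $\D u\notin L^p$.

Finally, $u_j$ solves the equation with the datum $f_j=A(\D u_j)-\sigma_j\in C_c(\Omega)$. We have $f_j\to0$ in $L^q$, whereas $\int|\D u_j|^r\to\int|\D u|^r>0$. This is the conclusion of Theorem~\ref{th:main}.
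\end{proof}

\section{Construction of a wave}\label{s:wave}
Assume that $\G$ has $\mathbb F_s$ as a quotient. We use this only through the following fact: for a suitable orthonormal frame and every polynomial $P$ of degree at most $s-1$,
\begin{equation}\label{eq:jet}
\text{there is }w\in C^\infty(\G)\text{ with }Xw=P(x_1)e_2.
\end{equation}
Indeed, by \eqref{eq:filiform} the pullback of $z_i$ to $\G$ has horizontal differential $L_1(x)^iL_2$, where $L_1,L_2$ are independent linear forms on the horizontal layer. Choose the frame so that $L_1=\alpha x_1$ and $L_2=\beta x_1+\gamma x_2$, with $\alpha\gamma\ne0$. Subtracting $\alpha^i\beta x_1^{i+1}/(i+1)$ from the pullback leaves a function with horizontal gradient $\alpha^i\gamma x_1^ie_2$.

The next proposition is the main step. No relation between $v$ and $\tau$ is assumed.

\begin{proposition}\label{pr:wave}
Let $R\ge1$, and let $\psi$ be smooth and $1$-periodic with mean zero. There is $C=C(p,\psi,R)$ with the following property. Let $a\in(0,\frac15]$ and
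\begin{equation}\label{eq:slarge}
(p-r)\log s\ge(2p+17)\log\frac1a.
\end{equation}
Let $W=(v,\tau)$ with $|v|,|\tau|\le R$, let $U\subset\G$ be open and bounded, and let $\eps>0$. Then there are a measurable function $\vartheta\colon U\to\R$ and, for each $t\in[0,1]$, a perturbation $Y_t$ in $U$ of height $\eps$ such that
\[
\int_UN\big(Y_t-\psi(\vartheta+t)W\big)\le Ca|U|.
\]
\end{proposition}

We fix the parameters
\[
T=a^{-\frac1{p-r}},\qquad\lambda=a^{-3},\qquad M=\lceil a^{-5}\rceil.
\]
Then $T^{r-p}=a$, and $T\ge1/a\ge5$ because $p-r<1$. Condition \eqref{eq:slarge} says that $s\ge T^{2p+17}$. The first lemma provides matching spikes for the gradient and for the flux.

\begin{lemma}\label{la:spikes}
There are a finite union of intervals $\Sigma\subset(0,1)$ with $|\Sigma|=3T^{-p}$, functions $\eta,h,H\in C_c^\infty(0,1)$, and a polynomial $P$ of degree at most $s-1$, such that on $[0,1]$:
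\begin{enumerate}
\item $0\le\eta\le1$, $\eta=1$ on $[a,1-a]$, and $|\eta'|\le2/a$;
\item $H'=h-\eta$ and $|H|\le a^5$;
\item $0\le h\le2T^p\one_\Sigma$ and $0\le P\le a^2+2T\one_\Sigma$;
\item $P\ge T$ on the support of $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta$ as in (1). Divide $[0,1]$ into $M$ equal intervals $I_i$. Let $J_i$ be concentric with $I_i$ and of length $T^{-p}/M$, and set $\Sigma=\bigcup_i3J_i$. Choose a smooth $h$ supported in $\bigcup_iJ_i$ with $0\le h\le2T^p$ and $\int_{I_i}h=\int_{I_i}\eta$ for each $i$. Then $H(\xi)=\int_0^\xi(h-\eta)$ vanishes at the endpoints of each $I_i$ and near $0$ and $1$, and $|H|\le1/M$.

Let $Q$ be the continuous piecewise affine function which equals $2T$ on each $J_i$, vanishes outside $\Sigma$, and is affine in between. Its Lipschitz constant is $2MT^{p+1}$. Let $P$ be its Bernstein polynomial of degree $s-1$. Then $P\ge0$ and
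\[
|P-Q|\le\frac{\operatorname{Lip}Q}{2\sqrt{s-1}}\le\frac{2T^{p+6}}{\sqrt{4T^{2p+16}}}=T^{-2}\le a^2.
\]
This gives (3) and (4).
\end{proof}

We also need the standard solution of the divergence equation by averaging over curves.

\begin{lemma}\label{la:div}
Let $B$ be a Carnot--Carath\'eodory ball, and let $\varrho\in C_c^\infty(B)$ with $\int\varrho=0$. Then $\varrho=\div\zeta$ for some $\zeta\in C_c^\infty(3B,\R^k)$ with $\|\zeta\|_\infty\le C_B\|\varrho\|_\infty$.
\end{lemma}
\begin{proof}
Let $\rho$ be the radius of $B$, and fix $\beta\in C_c^\infty(B)$ with $\int\beta=1$. Let $B'$ be the ball of radius $2\rho$ about the identity. For $y\in B'$ choose, measurably in $y$, a horizontal curve $\gamma_y\colon[0,1]\to\G$ from the identity to $y$, whose velocity has components $c_y(t)\in\R^k$ with $|c_y|\le2\rho$. For every test function $\varphi$,
\[
\int\varrho\varphi=\int_{B'}\int_\G\varrho(g)\beta(gy)\big(\varphi(g)-\varphi(gy)\big)\,dg\,dy.
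\]
Write $\varphi(gy)-\varphi(g)=\int_0^1c_y(t)\cdot X\varphi(g\gamma_y(t))\,dt$ and use the right invariance of the measure. We obtain $\int\varrho\varphi=-\int\zeta\cdot X\varphi$ with
\[
\zeta(g)=\int_{B'}\int_0^1\varrho\big(g\gamma_y(t)^{-1}\big)\,\beta\big(g\gamma_y(t)^{-1}y\big)\,c_y(t)\,dt\,dy.
\]
This field has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wave}]
Replacing $(\psi,W)$ by $(-\psi,-W)$ if necessary, we may assume $v_2\ge0$. Replacing $v$ by $v+ae_2$ causes an admissible error, so we may assume $v_2\ge a$ and $|v|\le R+1$. With the objects of Lemma~\ref{la:spikes}, set
\[
V(\xi)=v+P(\xi)e_2,\qquad\text{so that}\qquad V_2=v_2+P\ge a\quad\text{on }[0,1].
\]

\emph{Step 1: the phase.} Let $\ell>0$ be small. On the slab $\{j\ell\le x_1<(j+1)\ell\}$, $j\in\Z$, put $\xi=x_1/\ell-j$. On this slab $P(\xi)$ is a polynomial in $x_1$. By \eqref{eq:jet} there is a smooth function $\vartheta$ on the slab with
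\begin{equation}\label{eq:phase}
X\vartheta=\frac\lambda\ell V(\xi),\qquad\text{while}\qquad X\xi=\frac1\ell e_1.
\end{equation}
The functions $\xi$ and $\vartheta$ jump between slabs. The fields built from them below vanish for $\xi$ near $0$ and $1$, and so they are smooth on $\G$. Terms written as $O(\ell)$ are uniform in $t$, with constants that may depend on all the other data.

\emph{Step 2: the profile of the flux.} Let $\Psi$ be the periodic primitive of $\psi$ with mean zero. We define $S(\xi,\theta)\in\R^k$ as follows, where $\eta,h,H,V$ are evaluated at $\xi$ and $\psi,\Psi$ at $\theta$:
\[
\begin{aligned}
S_1&=\tau_1\eta\psi+\lambda(v\cdot\tau)H\psi',\\
S_2&=\frac1{V_2}\Big(v_2\tau_2\eta\psi-(v\cdot\tau)h\psi-\lambda v_1(v\cdot\tau)H\psi'-\lambda^{-1}\tau_1\eta'\Psi\Big),\\
S_j&=\tau_j\eta\psi\qquad\text{for }j\ge3.
\end{aligned}
\]
Since $H'=h-\eta$, we have $V\cdot S=-(v\cdot\tau)H'\psi-\lambda^{-1}\tau_1\eta'\Psi$. Therefore
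\[
\partial_\xi S_1+\lambda V\cdot\partial_\theta S=0.
\]
By \eqref{eq:phase} this means that
\begin{equation}\label{eq:divfree}
\div\big(S(\xi,\vartheta+t)\big)=0\quad\text{in }\G.
\end{equation}
Lemma~\ref{la:spikes} gives
\[
\lambda|H|+\lambda^{-1}|\eta'|\le3a^2,\qquad\Big|\frac{v_2}{V_2}-1\Big|=\frac P{V_2}\le a+\one_\Sigma,\qquad\frac h{V_2}\le2T^{p-1}\one_\Sigma.
\]
Together with $V_2\ge a$, these bounds yield
\begin{equation}\label{eq:Sest}
|S-\eta\psi\tau|\le C\big(a+T^{p-1}\one_\Sigma\big).
\end{equation}
As $S$ has mean zero in $\theta$, its primitive $\hat S(\xi,\theta)=\int_0^\theta S(\xi,\cdot)$ is periodic in $\theta$. From now on all profiles are evaluated at $\theta=\vartheta+t$.

\emph{Step 3: localization.} For $\chi\in C_c^\infty(U)$ put
\[
\sigma[\chi]=\chi S-\frac\ell{\lambda V_2}\,(X\chi\cdot\hat S)\,e_2.
\]
We have $X_2\xi=0$ and $X_2\vartheta=\lambda V_2/\ell$. Using \eqref{eq:divfree}, we see that the terms $X\chi\cdot S$ cancel in the divergence, and
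\[
\div\sigma[\chi]=-\frac\ell{\lambda V_2}\,(X_2X\chi)\cdot\hat S=O(\ell).
\]
Fix $\chi\in C_c^\infty(U,[0,1])$ with $|U\setminus\{\chi=1\}|\le a|U|$. Write it as a finite sum of functions $\chi_i\in C_c^\infty(B_i)$, where the $B_i$ are balls with $3B_i\subset U$. Lemma~\ref{la:div} gives $\zeta_i\in C_c^\infty(U,\R^k)$ with $\div\zeta_i=\div\sigma[\chi_i]$ and $\zeta_i=O(\ell)$. Set
\[
\sigma=\sum_i\big(\sigma[\chi_i]-\zeta_i\big),\qquad\varphi=\frac\ell\lambda\,\chi\eta\Psi,\qquad Y_t=(X\varphi,\sigma).
\]
For small $\ell$ this is a perturbation in $U$ of height $\eps$.

\emph{Step 4: the error.} We have
\[
X\varphi=\chi\eta\psi V+\lambda^{-1}\chi\eta'\Psi e_1+O(\ell),\qquad\sigma=\chi S+O(\ell).
\]
By Lemma~\ref{la:spikes} and \eqref{eq:Sest}, for small $\ell$,
\[
\begin{aligned}
|X\varphi-\psi v|&\le C\big(a+\one_{\{\chi\eta\ne1\}}+T\one_\Sigma(\xi)\big),\\
|\sigma-\psi\tau|&\le C\big(a+\one_{\{\chi\eta\ne1\}}+T^{p-1}\one_\Sigma(\xi)\big).
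\end{aligned}
\]
As $\ell\to0$, the variable $\xi$ becomes equidistributed on $U$. So for small $\ell$ the set $U\cap\{\chi\eta\neq1\}$ has measure at most $4a|U|$, and $U\cap\{\xi\in\Sigma\}$ has measure at most $4T^{-p}|U|$. Since $(p-1)q=r$, we conclude that
\[
\int_UN(Y_t-\psi W)\le C\big(a+T^{r-p}\big)|U|=2Ca|U|.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:veryweak}}\label{s:proof}
The assumption $p\ne2$ enters through the next lemma. It expresses an arbitrary state as an average of states without defect.

\begin{lemma}\label{la:mean}
Let $g$ be a real random variable with finite moments and $c:=\Ex|g|^{p-2}g\ne0$. There is $R$, depending only on $p$ and the law of $g$, such that for all $E,\sigma\in\R^k$ with $|E|,|\sigma|\le1$ there is $v\in\R^k$ with $|v|\le R$ and
\[
\Ex A(E+gv)=\sigma.
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $\Phi_t(v)=\Ex A(tE+gv)-t\sigma$. Then $\Phi_0=cA$ and
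\[
|\Phi_t(v)-cA(v)|\le C\big(1+|v|^{\max\{p-2,0\}}\big).
\]
Since $|cA(v)|=|c||v|^{p-1}$, no $\Phi_t$ vanishes on the sphere $\{|v|=R\}$ if $R$ is large. The map $cA$ has degree $\pm1$ on the ball of radius $R$, so $\Phi_1$ has a zero there.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:veryweak}]
By Proposition~\ref{pr:reduction} it suffices to show that $X$ is $r$-flexible. All constants in this proof depend only on $p$.

Let $Z=(E,\sigma)$ with $N(Z)=1$. Let $g$ take the values $2$ and $-1$ with probabilities $\frac13$ and $\frac23$. Then $c=(2^{p-1}-2)/3\ne0$, because $p\neq2$. Take $v$ from Lemma~\ref{la:mean}, and put $\tau=\sigma-A(E-v)$ and $W=(v,\tau)$. Then $|W|\le C$ and
\[
\sigma-\tau=A(E-v),\qquad\sigma+2\tau=A(E+2v).
\]
In other words, $e(Z-W)=e(Z+2W)=0$.

Let $\psi\colon\R\to[-1,2]$ be smooth and $1$-periodic with mean zero, and equal to $-1$ or $2$ outside a small part of each period. We can fix $\psi$, depending only on $p$, such that
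\[
\int_0^1e(Z+\psi(t)W)\,dt\le\frac\kappa2.
\]
Apply Proposition~\ref{pr:wave}, with $a$ still to be chosen. By Fubini's theorem there is $t\in[0,1]$ with
\[
\int_Ue\big(Z+\psi(\vartheta+t)W\big)\le\frac\kappa2|U|.
\]
For this $t$ we have $\int_UN(Y_t)\le C|U|$, and Lemma~\ref{la:cont} gives
\[
\int_Ue(Z+Y_t)\le\Big(\frac\kappa2+C\delta+CC_\delta\,a\Big)|U|.
\]
Choose first $\delta$ and then $a$ so small that the bracket is at most $\kappa$. With $C_p=(2p+17)\log(1/a)$, condition \eqref{eq:slarge} follows from \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:riem}]
Use the horizontal scalar product induced by the metric, and take $u,f$ from Theorem~\ref{th:main} for a given $\Lambda$. With the dilations $\delta_R$ of $\G$, set
\[
u_R=R\,u\circ\delta_{1/R},\qquad f_R=f\circ\delta_{1/R}+A(\nabla u_R)-A(Xu_R).
\]
On horizontal fields the Riemannian divergence agrees with $\div$, so $\div A(\nabla u_R)=\div f_R$. Moreover $Xu_R=(Xu)\circ\delta_{1/R}$. The remaining components of $\nabla u_R$ are $O(1/R)$ and supported in $\delta_R\Omega$. Hence the ratio of $\int|\nabla u_R|^r$ to $\int|f_R|^q$ converges, as $R\to\infty$, to the ratio of $\int|Xu|^r$ to $\int|f|^q$. The latter exceeds $\Lambda$.
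\end{proof}

\section{Proof of Theorem~\ref{th:plane}}\label{s:plane}
Let $\D=\bar\partial^m$. For real $\phi$, the field $i\bar\partial^m\phi$ is solenoidal, since $\partial^m\bar\partial^m\phi$ is real. For $\zeta\in\C$ we have
\begin{equation}\label{eq:planewave}
\bar\partial^m\cos\big(2\pi\Re(\bar\zeta x)-\tfrac{m\pi}2\big)=(\pi\zeta)^m\cos\big(2\pi\Re(\bar\zeta x)\big).
\end{equation}
So at frequency $\zeta$, the field $\D\varphi$ points along $\zeta^m$ and the flux along $i\zeta^m$. For large $m$, these directions can be prescribed almost independently at non-parallel frequencies. It will therefore be enough to find two fields with disjoint spectra.

We first do this on the group $\Gamma=\{\pm1\}^d$, with identity $1$ and characters $y\mapsto\prod_{j\in I}y_j$, $I\subset\{1,\dots,d\}$. We write $\avg$ for the average over $\Gamma$.

\begin{lemma}\label{la:finite}
There is $C=C(p)$ such that for every state $Z$ with $N(Z)=1$ and every $\delta>0$, there are $d$ and $Y=(Y^1,Y^2)\colon\Gamma\to\R^2\times\R^2$ with mean zero, such that $Y^1$ and $Y^2$ have disjoint spectra and
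\[
\avg e(Z+Y)\le\delta,\qquad\avg N(Y)\le C.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{la:cont}, it suffices to find, together with $Y$, a field $Z^*$ without defect such that $\avg N(Z^*)\le C$ and $\avg N(Z+Y-Z^*)$ is arbitrarily small. This statement is invariant under exchanging the two components and replacing $(A,p,r,q)$ by $(A^{-1},p',q,r)$. So we may assume $p>2$, and then $q<2$.

Let $Z=(E,\sigma)$, and let $g$ be the square of a standard Gaussian minus $1$. Its density $\rho$ vanishes on $(-\infty,-1)$ and is positive and decreasing on $(-1,\infty)$. Thus $\rho(t)-\rho(-t)$ has the sign of $t-1$ for $t>0$. As $\Ex g=0$,
\[
\Ex|g|^{p-2}g=\int_0^\infty(t^{p-1}-t)\big(\rho(t)-\rho(-t)\big)\,dt>0.
\]
Take $v$ from Lemma~\ref{la:mean}. For a large integer $M$ and uniformly distributed $\epsilon\in\{\pm1\}^M$, set
\[
G(\epsilon)=\frac1M\Big(\sum_j\epsilon_j\Big)^2-1=\frac2M\sum_{i<j}\epsilon_i\epsilon_j,\qquad F(\epsilon)=A\big(E+G(\epsilon)v\big).
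\]
By Khintchine's inequality, each moment of $G$ is bounded independently of $M$. Together with the central limit theorem, this gives $\Ex F\to\sigma$ as $M\to\infty$. By symmetry, the vector $c_M=\Ex[F\epsilon_i\epsilon_j]$ is the same for all $i<j$. Bessel's inequality then gives $|c_M|\lesssim1/M$.

Choose $d$ with $M^p\le2^d<2M^p$. Let $w=(w_1,\dots,w_M)$ be independent, uniformly distributed characters of $\Gamma$. The vectors $w(y)$, $y\neq1$, are uniformly distributed on $\{\pm1\}^M$ and pairwise independent. Let $\mathcal S=\{w_iw_j:i<j\}$, and let $\Pi$ be the orthogonal projection onto the functions with spectrum in $\mathcal S$. With probability at least $1-M^{2-p}$, the set $\mathcal S$ does not contain the trivial character. Define
\[
E^*=\big(E+G(w)v\big)\one_{\{y\ne1\}},\qquad Z^*=(E^*,A(E^*)),\qquad b=A(E^*)-(2^d-1)c_M\one_{\{y=1\}},
\]
and
\[
Y^1=G(w)v,\qquad Y^2=b-\avg b-\Pi b.
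\]
On the event just mentioned, $Y$ has mean zero, $Y^1$ has spectrum in $\mathcal S$, and $Y^2$ has spectrum outside $\mathcal S$.

The Fourier coefficient of $b$ at $w_iw_j$ is
\[
2^{-d}\sum_{y\ne1}\big(F(w(y))\,w_i(y)w_j(y)-c_M\big).
\]
The summands are centered and pairwise independent, with bounded variance. Hence
\[
\Ex\avg|\Pi b|^2\lesssim M^22^{-d}\le M^{2-p}\to0.
\]
In the same way, $\Ex|\avg b-\sigma|^2\to0$. Now
\[
Z+Y-Z^*=\big(E+(M-1)v,\,-(2^d-1)c_M\big)\one_{\{y=1\}}+\big(0,\,\sigma-\avg b-\Pi b\big).
\]
The first term has components of size $O(M)$ and $O(M^{p-1})$ on a set of measure at most $M^{-p}$. It contributes $O(M^{r-p})$ to $\avg N$. Since $q<2$, the contribution of the second term tends to zero in expectation. Finally, $\Ex\avg N(Z^*)\le2\,\Ex|E+Gv|^r\le C$. For large $M$, Markov's inequality provides a choice of $w$ with all the required properties.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th:plane}]
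By Proposition~\ref{pr:reduction}, we must show that $\bar\partial^m$ is $r$-flexible for large $m$. By Lemma~\ref{la:cont} and the compactness of $\{N=1\}$, it suffices to obtain the bounds of Definition~\ref{def:flex}, with $\kappa/2$ in place of $\kappa$, for each fixed $Z$ and all $m\ge m_0(Z)$.

Take $Y$ from Lemma~\ref{la:finite} with $\delta=\kappa/8$. Pull it back to $\mathbb T^d=\R^d/\Z^d$ by $y_j=\operatorname{sign}\cos(2\pi t_j)$. The character belonging to $I$ becomes a cosine series whose frequencies $\nu\in\Z^d$ all have support $\{j:\nu_j\neq0\}=I$. Taking Fej\'er means, we obtain a finite sum
\[
\tilde Y(t)=\sum_{\nu\ne0}(\alpha_\nu n_\nu,\ i\beta_\nu n_\nu)\cos(2\pi\nu\cdot t)
\]
with
\begin{equation}\label{eq:torus}
\int_{\mathbb T^d}e(Z+\tilde Y)<\frac\kappa4,\qquad\int_{\mathbb T^d}N(\tilde Y)<C+1.
\end{equation}
Here $\alpha_\nu,\beta_\nu\in\R$, and the unit vector $n_\nu\in\C$ depends only on the support of $\nu$. This form is possible because the spectra of $Y^1$ and $Y^2$ are disjoint.

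Among the frequencies of $\tilde Y$, choose one representative $\nu^1,\dots,\nu^J$ on each line through the origin. Fix a ball $B\subset\C^d$ on which none of the linear forms $\omega\mapsto\nu^j\cdot\omega$ vanishes. These forms are pairwise non-proportional. So for $l\in\Z^J\setminus\{0\}$, the holomorphic function $\sum_jl_j\log(\nu^j\cdot\omega)$ is not constant. Its imaginary part $h_l$ has nonzero gradient almost everywhere, and hence an absolutely continuous distribution. By the Riemann--Lebesgue lemma,
\[
\int_B\exp\big(imh_l(\omega)\big)\,d\omega\to0\quad\text{as }m\to\infty.
\]
By Weyl's criterion, the distribution of $\big((\nu^j\cdot\omega)^m/|\nu^j\cdot\omega|^m\big)_{j\le J}$ over $\omega\in B$ converges to the uniform one on $(\mathbb S^1)^J$.

Thus, for any given tolerance and all large $m$, there is a set of $\omega$ of positive measure for which every $n_\nu$ lies within that tolerance of $\pm(\nu\cdot\omega)^m/|\nu\cdot\omega|^m$. Pick such an $\omega$ with $\nu\cdot\omega\ne0$ for all $\nu\in\Z^d\setminus\{0\}$. Replace each $n_\nu$ by this nearby vector. For a small enough tolerance, \eqref{eq:torus} remains true.

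Put $t(x)=(\Re(\bar\omega_jx))_{j\le d}$. By \eqref{eq:planewave} with $\zeta=\nu\cdot\omega/\ell$, there are real trigonometric sums $\varphi_\ell,\phi_\ell$ with
\[
\tilde Y(t(x/\ell))=(\bar\partial^m\varphi_\ell,\ i\bar\partial^m\phi_\ell),
\]
and all their derivatives of order less than $m$ are $O(\ell)$. For $\chi\in C_c^\infty(U,[0,1])$, the pair
\[
\big(\bar\partial^m(\chi\varphi_\ell),\ i\bar\partial^m(\chi\phi_\ell)\big)=\chi\,\tilde Y(t(x/\ell))+O(\ell)
\]
is therefore a perturbation in $U$ of height $O(\ell)$. Since $\nu\cdot\omega\neq0$ for all $\nu\ne0$, the point $t(x/\ell)$, $x\in U$, becomes equidistributed in $\mathbb T^d$ as $\ell\to0$. Choose $\chi$ with $|U\setminus\{\chi=1\}|$ small, and then $\ell$ small. The required bounds follow from \eqref{eq:torus}.
\end{proof}

\end{document}
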